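\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,fullpage,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{question}[theorem]{Question}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\sub}[2]{#1\langle#2\rangle}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cL}{\mathcal{L}}

\title{Square-free arithmetic progressions in infinite words:\\ arbitrary pairs and lacunary families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Harju asked whether an infinite ternary square-free word can have square-free subsequences modulo two coprime integers $p$ and $q$. Del\'epine, Ochem and Rosenfeld showed that it can for all but finitely many coprime pairs with $p,q\ge3$, and in particular when $331\le p<q$ and $q\ge364$. We lower both thresholds to $77$ and remove the coprimality assumption: for $q\ge p\ge77$, such a word exists if and only if $q/p\notin\{3/2,2\}$. We also settle, in the same range, the version in which the two progressions start at different positions, and we show that infinitely many moduli can be treated at once if they grow geometrically with a large enough ratio. The main tool is a new square-free multi-valued morphism with images of nine different lengths.
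\end{abstract}

\section{Introduction}

Thue \cite{Thue06} showed that a word on three letters can be infinite and yet \emph{square-free}, meaning that none of its factors has the form $uu$ with $u$ non-empty. Harju \cite{Harju} studied whether this property can survive sampling along an arithmetic progression. For $w=w_0w_1w_2\ldots$, write
\[
\sub{w}{p}=w_0w_pw_{2p}\ldots,
\]
and call $w$ \emph{square-free modulo $p$} when $\sub wp$ is square-free. He found that a ternary square-free word can be square-free modulo any given $p\ge3$, but not modulo $2$, and he asked about two coprime moduli.

Let us call a triple $(p,q,s)$ \emph{positive} if there is an infinite ternary square-free word $w$ for which both $\sub wp$ and $w_sw_{s+q}w_{s+2q}\ldots$ are square-free, and \emph{negative} otherwise. The pair $(p,q)$ stands for $(p,q,0)$. The first positive coprime pairs with $p,q\ge3$, namely $(3,11)$ and $(5,6)$, are due to Currie, Harju, Ochem and Rampersad \cite{CHOR}. The strongest result we know of is that of Del\'epine, Ochem and Rosenfeld \cite{DOR}. They proved that a coprime pair with $331\le p<q$ and $q\ge364$ is positive, and that for each $p\ge3$ all sufficiently large $q$ give a positive pair. Only finitely many coprime pairs are then undecided. Without coprimality, they noticed that the ratios $q/p=2$ and $q/p=3/2$ are always negative, and they posed the following problems, among others.

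\begin{question}[\cite{DOR}, Section 7]\label{q:DOR}
(a) Which triples $(p,q,s)$ are positive? (b) Can one ternary square-free word be square-free modulo every term of an infinite increasing sequence of pairwise coprime integers $p_0,p_1,\ldots$, and how small can $p_0$ be? (c) For a suitable $p_0$ and a constant $k$, is the growth condition $p_{i+1}>kp_i$ sufficient?
\end{question}

Our main result lowers the thresholds $331$ and $364$ to $77$, and answers (a) completely above this value.

\begin{theorem}\label{thm:main}
Let $q\ge p\ge77$ and $s\ge0$. The triple $(p,q,s)$ is negative if and only if $q/p\in\{3/2,2\}$ and $\gcd(p,q)$ divides $s$. In particular, all coprime pairs with $p,q\ge77$ are positive.
\end{theorem}

Our second result answers (b) and (c). It shows in particular that $p_0=3$ is possible.

\begin{theorem}\label{thm:lacunary}
Let $(p_i)_{i\ge0}$ be a finite or infinite sequence of integers with $p_0\ge3$ and $p_{i+1}\ge100p_i$ for all $i$. If $p_0\le22$, assume also that $p_1\ge28600$. For any integers $s_i\ge0$, there is an infinite ternary square-free word $w$ such that all the words $(w_{s_i+jp_i})_{j\ge0}$ are square-free.
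\end{theorem}

Together, they extend the finiteness theorem of \cite{DOR} from coprime pairs to all triples.

\begin{corollary}\label{cor:finite}
Among the triples with $3\le p\le q$ and $0\le s<q$, those with $q/p\in\{3/2,2\}$ and $\gcd(p,q)\mid s$ are negative, and all but finitely many of the others are positive.
\end{corollary}

For Harju's original question, fewer than $55000$ coprime pairs $p<q$ remain undecided, hence fewer than $110000$ if both orders are counted. The figure reported in \cite{DOR} is $1238408$.

We follow the strategy of \cite{CHOR,DOR}: letters are moved to prescribed positions by varying the lengths of the images of a multi-valued morphism. The morphism used there has images of lengths $23$ to $26$. Section~\ref{sec:prel} introduces one with images of lengths $13$, $23$ to $26$, and $30$ to $33$, which can reach any position from much closer. Section~\ref{sec:large} proves Theorem~\ref{thm:main}, and Section~\ref{sec:lacunary} proves Theorem~\ref{thm:lacunary} and Corollary~\ref{cor:finite}. Section~\ref{sec:remarks} counts the remaining cases and lists open problems. Several of the results we quote are computer-assisted. The new finite checks are small enough to be done by hand from the data given here.

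\section{Preliminaries and a new multi-valued morphism}\label{sec:prel}

Our alphabet is $\Z_3=\{0,1,2\}$, and positions in finite words are numbered from $0$. The words $z+c$ and $-z$ are obtained from $z$ letter by letter. Infinite words are indexed by $\N$ or by $\Z$; we call the latter \emph{two-sided}. Intervals are intervals of integers. A morphism is \emph{square-free} if it maps square-free words to square-free words, and \emph{circular of length $m$} if it has the form $a\mapsto G+a$ with $|G|=m$. If $G$ defines a square-free circular morphism, then so do $G+c$, $-G$ and the mirror image of $G$.

We use the following results.

\begin{theorem}[Currie \cite{Currie}]\label{thm:currie}
Square-free circular morphisms exist for the lengths $13$, $17$, $18$, $19$ and for all lengths $m\ge23$.
\end{theorem}

\begin{theorem}[Rosenfeld \cite{Rosenfeld}]\label{thm:19}
If letters are prescribed at positions that are pairwise at distance at least $19$, then some infinite ternary square-free word has these letters at these positions.
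\end{theorem}

\begin{theorem}[Del\'epine, Ochem, Rosenfeld \cite{DOR}, Sections 4--6]\label{thm:DOR}\leavevmode
\begin{enumerate}
\item[(i)] For a square-free word $t$, let $\mathcal R(t)$ be obtained by replacing $t_i$ with $012102+t_i$ if $t_{i+1}=t_i+1$, and with $012021+t_i$ otherwise. Then $\mathcal R(t)$ is square-free.
\item[(ii)] For each $p\in[3,22]\setminus\{6,13,17,18,19\}$ there are an integer $\alpha$ and a square-free circular morphism $g$, whose length is a multiple of $p$ and at most $286$, such that $(g(t)_{\alpha+jp})_j$ is square-free whenever $t$ is.
\item[(iii)] A pair with $3\le p<q\le20$ is positive if $q/p\notin\{3/2,2\}$ and it is none of $(3,4)$, $(3,5)$, $(3,7)$, $(3,8)$, $(3,9)$, $(3,10)$, $(4,5)$, $(4,7)$, $(4,9)$, $(4,10)$, $(4,14)$, $(5,8)$, $(6,7)$.
\item[(iv)] No infinite ternary word is square-free both modulo $2$ and modulo $3$.
\end{enumerate}
\end{theorem}

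\subsection{Runs}

Let $w$ be a word in which adjacent letters differ. Each \emph{step} $w_{i+1}-w_i$ is $+$ or $-$. A position is a \emph{turn} if the steps before and after it differ, and a \emph{valley} if they are $-$ and $+$ in this order. A \emph{run} is a maximal sequence of equal consecutive steps, and the \emph{code} of $w$ is the sequence of the lengths of its runs. The \emph{value} of a code $r_1\ldots r_{2k}$ is $r_1-r_2+\dots-r_{2k}\in\Z_3$. If the first of these runs goes up, the value is the last letter minus the first. We call $w$ \emph{regular} if its code is a word on $\{2,3,4\}$ that avoids $22$ and $444$, and contains $33$ only in the middle of $2332$.

Up to a change of notation, this is Shur's encoding of ternary words by walks in $K_{3,3}$ \cite{Shur}, and the next lemma is a variant of his criterion for squares.

\begin{lemma}\label{lem:runs}
Suppose that a regular word $w$ contains a square of period $P$. Then for some $k\ge2$ there are $4k-2$ consecutive runs, lying strictly between the first and last positions of the square, whose lengths satisfy $r_i=r_{i+2k}$ for $i\le 2k-2$ and $r_1+\dots+r_{2k}=P$. Moreover, $r_1\ldots r_{2k}$ has value $0$.
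\end{lemma}

\begin{proof}
Let the square occupy $[y-P,y+P-1]$, so $P\ge2$. Let $\tilde w$ be the $P$-periodic word that agrees with $w$ there, and let $2k$ be its number of turns per period. The words $w$ and $\tilde w$ have the same turns in $[y-P+1,y+P-2]$. The two ends of the square are congruent to $y$ and $y-1$ modulo $P$, and these two positions are not both turns. So at least $4k-1$ turns lie strictly inside the square. For $k\ge1$, this gives runs with the stated properties, and it remains to exclude $k\le1$.

If $k=0$, then $3\mid P$ and $w$ has a run of length at least $5$. If $k=1$, the two runs have the same length $r$, because the value is $0$, and $r\ne2$. The square has $2r-1$ further steps, at least $r$ of them on one side. So a run next to these two has length at least $r$, and the code contains $333$, $334$, $433$ or $444$. Both cases contradict regularity.
\end{proof}

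\subsection{The morphism}

Let $\Lambda=\{13,23,24,25,26,30,31,32,33\}$. Table~\ref{tab:blocks} gives a word $B_\ell$ of each length $\ell\in\Lambda$. For a word $t$ and a guiding sequence $\Gamma=(\gamma_i)$ with terms in $\Lambda$, we put
\[
H_\Gamma(t)=\prod_i\,(B_{\gamma_i}+t_i).
\]
The factors of this product are the \emph{blocks}, and the first position of a block is a \emph{boundary}. The word $B_{13}$ defines Leech's morphism \cite{Leech}. The words $B_{23}$, $B_{24}$, $B_{25}$ are images of the multi-valued morphism of \cite{CHOR}, and $B_{26}$ is the mirror of its fourth image.

\begin{table}[ht]
\centering
\begin{tabular}{c|l|l}
$\ell$ & $B_\ell$ & $M_\ell$\\ \hline
13 & 0121021 201210 & empty\\
23 & 0121021 20210 12021 201210 & 23 32\\
24 & 0121021 202102 01021 201210 & 24 23\\
25 & 0121021 202102 012021 201210 & 24 42\\
26 & 0121021 2012102 012021 201210 & 43 42\\
30 & 0121021 202102 010210 12021 201210 & 24 24 32\\
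31 & 0121021 2010210 12102 012021 201210 & 34 23 42\\
32 & 0121021 2010210 120102 012021 201210 & 34 42 42\\
33 & 0121021 2012102 01202102 01021 201210 & 43 44 23
\end{tabular}
\caption{The words $B_\ell$, with a space after each valley. The code of $B_\ell$ is $24\,M_\ell\,42$, its first run goes up, and $M_\ell$ has value $0$.}
\label{tab:blocks}
\end{table}

Every $B_\ell$ begins with
\[
A=012102120
\]
and ends with the mirror image of $A$.

\begin{theorem}\label{thm:H}
For every two-sided square-free word $t$ and every guiding sequence $\Gamma$, the word $H_\Gamma(t)$ is square-free.
\end{theorem}

The idea is that boundaries can be recognized locally. A long square then comes from a square of $t$, and any other square is essentially confined to one or two blocks. For the rest of this section, let $w=H_\Gamma(t)$.

At a boundary, the step $t_{i+1}-t_i$ extends one of two runs of length $2$. If it is $+$, we get a run down of length $2$ and a run up of length $3$, with a valley just before the boundary. If it is $-$, the lengths are $3$ and $2$, with a valley at the boundary. So the code of $w$ is a product of factors $J\,4M_\ell4$ with $J\in\{23,32\}$, and $w$ is regular. Cutting the words $4M_\ell4$ into consecutive pairs, each a run down followed by a run up, never produces $23$ or $32$. Therefore:
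\begin{equation}\label{eq:sync}
\text{whether $x$ is a boundary depends only on the factor $w_{x-4}\ldots w_{x+3}$.}
\end{equation}

\begin{lemma}\label{lem:oneblock}
No square of $w$ lies within a block extended by three letters on each side.
\end{lemma}

\begin{proof}
The runs strictly inside the extended block have code $j\,4M_\ell4\,j'$ with $j,j'\in\{2,3\}$. Apply Lemma~\ref{lem:runs}. If $k\ge3$, then ten runs are needed, so $\ell\ge30$, $k=3$, and this code has period $6$. Then $M_\ell$ begins and ends with $4$, which never happens.

If $k=2$, the code has a factor of the form $cdabcd$. The only such factors are
\[
434243\ (\ell=26),\qquad 242424\ (\ell=30),\qquad 424242\ (\ell=32),\qquad 344234\ (\ell=33).
\]
In the last three, $cdab$ has non-zero value. In the first, $P=13$, and the six runs end at position $26$, counted from the start of the block. The square ends at position $27$ or $28$, so its first half contains position $3$. But $B_{26}$ has different letters at positions $3$ and $16$.
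\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:H}]
Suppose that
\begin{equation}\label{eq:square}
w_i=w_{i-P}\quad\text{for } y\le i\le y+P-1.
\end{equation}
By \eqref{eq:sync}, translation by $P$ is a bijection from the boundaries in $[y-P+4,y-4]$ to those in $[y+4,y+P-4]$. At most one boundary lies in $[y-3,y+3]$.

Assume first that $[y-P+4,y-4]$ contains boundaries $x_1<\dots<x_r$, with $r\ge1$. Put $a=w_{x_1-1}$, $b=w_{x_r}$ and $U=w_{x_1}\ldots w_{x_{r-1}}$. The block $B_\ell+c$ begins and ends with $c$. Hence, if there is a boundary in $[y-3,y+3]$, then $t$ contains $aUbaUb$. If there is none, then $a=b$ and $t$ contains $aUaUa$. Both are impossible.

By Lemma~\ref{lem:oneblock}, the interval $[y-P+4,y+P-4]$ contains a boundary. We now know that it is unique and lies in $[y-3,y+3]$. After a shift and the addition of a constant, this boundary is $0$, the block before it is $B_\ell$, and the block after it is $B_{\ell'}+b$ with $b=\pm1$. Thus
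\begin{equation}\label{eq:ends}
|y|\le3,\qquad -\ell\le y-P+3,\qquad \ell'\ge y+P-3 .
\end{equation}

We claim that $P\ge13$. Only four runs lie strictly inside $[-9,8]$, so by Lemma~\ref{lem:runs} the square contains position $9$ or position $-10$. In the first case, $P\ge7$ and the second half contains $[3,9]$. Position $6$ is a valley preceded by three steps down, hence so is $6-P\le-1$. The only possible valley in $[-6,-1]$ is $-1$, and it is preceded by just two steps down. So $6-P\le-7$. In the second case, $P\ge7$ and the first half contains $[-10,-4]$. Position $-7$ is a valley followed by three steps up, hence so is $P-7\ge0$. No position in $[0,5]$ is such a valley, so $P-7\ge6$. This proves the claim.

Since \eqref{eq:square} holds for $3\le i\le P-4$, the positions $6-P$, $-7$, $6$ and $P-7$ are valleys, and the code $Z$ between $6-P$ and $-7$ equals the code between $6$ and $P-7$. Its value is
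\[
w_{-7}-w_{6-P}=w_{-7}-w_6=-b\ne0 .
\]
By \eqref{eq:ends}, $6-P\ge-\ell+3-y$ and $P-7\le\ell'-4-y$. A valley in a block is either at one of its two ends or at distance at least $6$ from both. This leaves three cases.
\begin{itemize}
\item \emph{$6-P=-\ell$.} Then $y=3$ and $Z=24M_\ell$, so $b=-1$. Also $P-7\le\ell'-7$, so $Z$ is a prefix of $M_{\ell'}$, and a proper one since the values differ. As \eqref{eq:square} holds up to $i=P+2$, the two runs after $P-7$ copy the two runs after $-7$, which have code $43$. So $M_{\ell'}$ begins with $24M_\ell43$. Table~\ref{tab:blocks} has no such entry.
\item \emph{$P-7=\ell'-1$.} Symmetrically, $y=-3$, $Z=M_{\ell'}42$, $b=1$, and $M_\ell$ ends with $34M_{\ell'}42$. Again there is no such entry.
\item \emph{$Z$ is a suffix of $M_\ell$ and a prefix of $M_{\ell'}$.} It is non-empty, has even length, and is proper in both. The prefixes of this kind in Table~\ref{tab:blocks} are
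\[23,\ 24,\ 34,\ 43,\ 2424,\ 3423,\ 3442,\ 4344,\]
and the suffixes are
\[23,\ 32,\ 42,\ 2342,\ 2432,\ 4242,\ 4423.\]
So $Z=23$, which forces $\ell'=23$, $\ell\in\{24,33\}$, $b=1$ and $P=18$. Now $w_{-3}=2$, while $w_{15}=0$ and $w_{-21}\in\{0,1\}$. Thus \eqref{eq:square} fails for both $i=-3$ and $i=15$. But $[y,y+17]$ contains one of these.\qedhere
\end{itemize}
\end{proof}

\section{Large $p$ and large $q$}\label{sec:large}

As in \cite{DOR}, the proof has two parts. We first show that the two subsequences can be prescribed freely, subject to an obvious necessary condition. We then construct square-free subsequences that meet this condition.

\subsection{Prescribing letters}

\begin{theorem}\label{thm:force}
Let $0\le x_0<x_1<\cdots$ be integers with $x_{i+2}-x_i\ge77$ for all $i$. Let $c_0,c_1,\ldots$ be letters such that $c_i\ne c_{i+1}$ whenever $x_{i+1}=x_i+1$. Then there is an infinite ternary square-free word $w$ with $w_{x_i}=c_i$ for all $i$.
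\end{theorem}

We build $w$ one block at a time. Fix a two-sided square-free word $t$, and a position $\sigma_0$ from which we write $H_\Gamma(t_0t_1\ldots)$. A \emph{stage} is a choice of $\gamma_0,\dots,\gamma_{n-1}$, and it \emph{ends at} $\sigma=\sigma_0+\gamma_0+\dots+\gamma_{n-1}$. The next block begins with $A+t_n$ whatever its length, so the stage \emph{fixes} all letters up to position $\sigma+8$.

Let $\Lambda_n$ be the set of sums of $n$ elements of $\Lambda$. Then $\Lambda_2$ contains $[36,39]$, $[43,46]$, $[46,52]$, $[53,59]$ and $[60,66]$. Adding $13$ or $33$ repeatedly gives
\begin{equation}\label{eq:sums}
\Lambda_n\supseteq[13n+17,\,33n]\qquad(n\ge2).
\end{equation}
Consecutive intervals in \eqref{eq:sums} share at least $11$ integers. So any nine consecutive integers that are all at least $43$ lie in a single $\Lambda_n$.

\begin{lemma}\label{lem:single}
A stage ending at $\sigma\le x-25$ can be extended to a stage that ends in $[x-8,x]$ and fixes any chosen letter at position $x$.
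\end{lemma}

\begin{proof}
Let $D=x-\sigma$. For $L\in\{23,30,36\}$ and for every $L\ge43$, the interval $[L,L+3]$ lies in some $\Lambda_n$. Since $D\ge25$, we can pick such an $L$ with $L+2\le D\le L+9$. Adding $n$ blocks, we can make the stage end at $x-e$ for any $e\in[D-L-3,D-L]\cap[0,8]$. The letter at $x$ is then $A_e+t'$, where the letter $t'$ of $t$ does not depend on $e$. The available values of $e$ form $[0,2]$, $[6,8]$ or an interval of four integers. In each case $A_e$ takes all three values.
\end{proof}

\begin{lemma}\label{lem:pair}
Let $1\le\delta\le24$, and let $c,c'$ be letters, distinct if $\delta=1$. A stage ending at $\sigma\le x-51$ can be extended to a stage that ends at or before $x+26$, and fixes $c$ at position $x$ and $c'$ at position $x+\delta$.
\end{lemma}

\begin{proof}
The interval $[x-\sigma-8,x-\sigma]$ lies in a single $\Lambda_n$. So we can let a block start at $x-e$ for any $e\in[0,8]$, and the letter of $t$ that produces this block does not depend on $e$. Subtracting it from all letters, we may assume that it is $0$.

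For $j\le26$, let $S_j$ be the set of letters that appear at position $x-e+j$ as the length $\gamma$ of this block ranges over $[23,26]$. Each such choice fixes this position, and ends the stage at or before $x+26$. We have $S_j=\{A_j\}$ for $j\le8$, and Table~\ref{tab:blocks} gives
\[
\begin{array}{c|cccccccc}
j&9&10&11&12&13&14&15&16\\ \hline
S_j&\{1,2\}&\{1,2\}&\{0,1\}&\Z_3&\{0,2\}&\{0,1\}&\Z_3&\Z_3
\end{array}
\]
For $17\le j\le26$, the four choices of $\gamma$ give four consecutive letters of the square-free word formed by the last nine letters of the block and the first nine of the next one. So $S_j=\Z_3$ for these $j$ too.

It suffices to find $e$ with $A_e=c$ and $c'\in S_{e+\delta}$. If $\delta\ge15$, take $e\in[0,2]$. If $9\le\delta\le14$, take $e\in[6,8]$. Let now $\delta\le8$. The possible values of $e$ are $0,4,8$ for $c=0$, are $1,3,6$ for $c=1$, and are $2,5,7$ for $c=2$. Taking the union of the three corresponding sets $S_{e+\delta}$ covers all cases except
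\[
(\delta,c,c')=(2,0,0),\quad(4,1,0),\quad(5,1,2).
\]
For these we use $B_{31}=012102120102\ldots$ with $e=8$, $6$ and $6$ respectively. The stage then ends at or before $x+25$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:force}]
Group $x_i$ and $x_{i+1}$ into a \emph{couple} when $x_{i+1}-x_i\le24$. Couples are disjoint, and the other positions are \emph{singles}. Start at $\sigma_0=-51$ and proceed from left to right, using Lemma~\ref{lem:single} for singles and Lemma~\ref{lem:pair} for couples. We check that there is always enough room.

After a couple $(x_i,x_{i+1})$, the stage ends at or before $x_i+26\le x_{i+2}-51$, so both lemmas apply. After a single $x_i$, it ends at or before $x_i\le x_{i+1}-25$, which suffices if $x_{i+1}$ is a single. If $(x_{i+1},x_{i+2})$ is a couple, then $x_{i+1}\ge x_{i+2}-24\ge x_i+53$, which suffices as well.

The resulting word is square-free by Theorem~\ref{thm:H}. We delete its letters at negative positions.
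\end{proof}

Among any three positions in the union of two arithmetic progressions, two belong to the same progression. So Theorem~\ref{thm:force} gives the following, where \eqref{eq:star} extends the condition used in \cite[Section 3.1]{DOR} for $p,q\ge331$.

\begin{corollary}\label{cor:star}
Let $p,q\ge77$. The triple $(p,q,s)$ is positive if there are square-free words $u,v$ such that, for all $i$ and $j$,
\begin{equation}\label{eq:star}
ip=s+jq\ \Rightarrow\ u_i=v_j,\qquad\qquad |ip-s-jq|=1\ \Rightarrow\ u_i\ne v_j. \tag{$*$}
\end{equation}
\end{corollary}

Condition \eqref{eq:star} is invariant under $(i,j)\mapsto(i+q,j+p)$. It is therefore enough to construct $u$ and $v$ on half-lines that start at arbitrary indices.

\subsection{Coprime pairs}

\begin{proposition}\label{prop:coprime}
If $q>p\ge77$ are coprime, then for every $s$ there are square-free words $u,v$ satisfying \eqref{eq:star}.
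\end{proposition}

\begin{proof}
The two progressions meet, so after reindexing we may take $s=0$. Choose $1\le a<q/2$ and $a'$ with $|ap-a'q|=1$, and put $b=q-2a$ and $b'=p-2a'$. From $a'q=ap\pm1$, $b'q=bp\pm2$ and $p<q$, we get $1\le a'\le a$ and $1\le b'\le b$. Condition \eqref{eq:star} reads
\[
u_{iq}=v_{ip},\qquad u_{iq+a}\ne v_{ip+a'},\qquad u_{iq-a}\ne v_{ip-a'}.
\]
The constrained positions of $u$ have gaps $a,b,a$, repeated periodically, and those of $v$ have gaps $a',b',a'$.

\medskip\noindent\emph{Case 1: $a,b\ge19$.} As in \cite{DOR}, take any square-free $v$ and obtain $u$ from Theorem~\ref{thm:19}.

\medskip\noindent\emph{Case 2: $a\le18$.} Let $g\colon c\mapsto G+c$ be a square-free circular morphism of length $q$, and let $t$ be a two-sided square-free word. We have $4a\le q$, and the prefix of $G$ of length $4a$ is not a square. So $G_{r-a}\ne G_{r+a}$ for some $r\in[a,3a-1]$. The word $u_n=g(t)_{n+r}-G_r$ satisfies
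\[
u_{iq}=t_i,\qquad u_{iq\pm a}=t_i+\alpha_\pm,\qquad\text{with constants }\alpha_-\ne\alpha_+.
\]
Since $4a'\le p$, a morphism of length $p$ gives in the same way a square-free word $v$ with $v_{ip}=t_i$ and $v_{ip\pm a'}=t_i+\beta_\pm$, where $\beta_-\ne\beta_+$. By negating or mirroring the word that defines this second morphism, we can negate or swap $\beta_-$ and $\beta_+$. Hence $(\beta_-,\beta_+)$ can be chosen freely in one of the two sets
\[
\{(1,2),(2,1)\},\qquad\{(0,1),(0,2),(1,0),(2,0)\}.
\]
For any two distinct letters $\alpha_-,\alpha_+$, each of these sets contains a pair with $\beta_-\ne\alpha_-$ and $\beta_+\ne\alpha_+$.

\medskip\noindent\emph{Case 3: $b\le18$.} Then $a,a'\ge30$. We build $u$ and $v$ simultaneously by stages, each from $\sigma_0=0$ and from the same $t$, so that $u_0=v_0$. Call a stage \emph{$N$-adapted} if it ends in $[N-8,N+4]$. Such a stage fixes the letters up to position $N$. A stage ending at or before $N+4$ can be made $N$-adapted by adding blocks of length $13$. By Lemma~\ref{lem:single}, an $N$-adapted stage can be extended to an $x$-adapted one with any chosen letter at $x$, provided $x\ge N+29$.

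Suppose that the stage of $u$ is $iq$-adapted, the stage of $v$ is $ip$-adapted, and all constraints up to these positions hold. Take two $(iq+a+b)$-adapted extensions for $u$ with different letters at $iq+a+b$. At position $iq+a$ they use at most two letters. Extend the stage of $v$ so as to fix another letter at $ip+a'$, and then make it $(i+1)p$-adapted. One of the two extensions for $u$ has $u_{iq+a+b}\ne v_{ip+a'+b'}$, and we keep that one. Finally, extend it to an $(i+1)q$-adapted stage with $u_{(i+1)q}=v_{(i+1)p}$. Induction on $i$ concludes the proof.
\end{proof}

\subsection{Non-coprime pairs}

When $p$ and $q$ have a common factor, what matters is the ratio $q/p$. Let $\cL_m$ be the set of words $\sub um$, where $u$ ranges over the ternary square-free words indexed by $\N$. This set is closed under taking suffixes and permuting the letters.

\begin{proposition}\label{prop:ratio}
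Let $p'\le q'$ be coprime positive integers.
\begin{enumerate}
\item[(i)] If $(p',q')\notin\{(1,2),(2,3)\}$, then $\cL_{p'}\cap\cL_{q'}\ne\emptyset$.
\item[(ii)] In all cases, some word of $\cL_{p'}$ and some word of $\cL_{q'}$ differ at every position.
\end{enumerate}
\end{proposition}

Most of (i) follows from known results, but a few cases with $p'=2$ need a construction. Let $T$ be the Thue--Morse word on $\{1,-1\}$, given by $T_0=1$, $T_{2i}=T_i$ and $T_{2i+1}=-T_i$. Let $V_i=(T_i-T_{i+1})/2$. Thus $V_i=T_i$ if $T_{i+1}\ne T_i$, and $V_i=0$ otherwise. We read both words in $\Z_3$. Thue \cite{Thue12} proved that $V$ is square-free and that $T$ has no three equal consecutive letters. The definitions give
\begin{equation}\label{eq:V}
V_{2i}=T_i,\qquad V_{4i+1}=0,\qquad V_{4i+3}=V_i .
\end{equation}
In particular, $T\in\cL_2$.

\begin{lemma}\label{lem:TM}
We have $T\in\cL_m$ for $m\in\{7,11,13,17\}$.
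\end{lemma}

\begin{proof}
We use two words $X$ and $Y$ of the same length $L$, where $L=14$ for $m=7$ and $L=m$ otherwise:
\[
\begin{array}{c|l|l|l|l|c}
m&X&Y&\xi&\eta&r\\ \hline
7&20120210121020&20121021201210&43232&3443&5\\
11&01201021012&01210212021&443&2423&4\\
13&0121020121012&0120102012021&23323&4243&3\\
17&12012102120102101&12010201210120102&44342&323243&4
\end{array}
\]
Let $u=\prod_i T_iZ_i$, where $Z_i=X$ if $T_{i+1}\ne T_i$ and $Z_i=Y$ otherwise, and where $T_iZ_i$ means $\pm Z_i$. For $m=11$, $13$, $17$, the words $X$ and $Y$ both have the letter $1$ at position $1$, $1$, $0$ respectively. For $m=7$, both have $-1$ at position $3$ and $1$ at position $10$. In each case, $\pm T$ appears in $u$ along a progression of difference $m$. It remains to show that $u$ is square-free.

In the table, $\xi$ is the code of $X$ followed by the letter $-X_0$, and $\eta$ is the code of $Y$ followed by the letter $Y_0=X_0$. Both start with a run up, $\xi$ has odd length and $\eta$ has even length. So every positive multiple of $L$ is a turn of $u$, and the code of $u$ is a product of copies of $\xi$ and $\eta$, in which $\eta\eta$ does not occur. Inspecting $\xi\xi\xi$, $\xi\xi\eta$, $\xi\eta\xi$, $\eta\xi\xi$ and $\eta\xi\eta$ shows that $u$ is regular and that its code has no factor of the form $cdabcd$. The factors of length $4$ of the code, sorted by the position modulo $L$ at which their first run starts, are as follows.
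\begin{itemize}
\item $m=7$: \textbf{0}:~3443, 4323; \textbf{3}:~4434; \textbf{4}:~3232; \textbf{7}:~2323, 2324, 4343; \textbf{9}:~3234, 3243; \textbf{11}:~3432; \textbf{12}:~2344, 2432.
\item $m=11$: \textbf{0}:~2423, 4432, 4434; \textbf{2}:~4234; \textbf{4}:~4324, 4344; \textbf{6}:~2344; \textbf{8}:~3242, 3443.
\item $m=13$: \textbf{0}:~2332, 4243; \textbf{2}:~3323; \textbf{4}:~2432; \textbf{5}:~3232, 3234; \textbf{6}:~4323; \textbf{8}:~2323, 2342; \textbf{10}:~3233, 3424.
\item $m=17$: \textbf{0}:~3232, 4434; \textbf{3}:~2324; \textbf{4}:~4342; \textbf{5}:~3243; \textbf{8}:~2434, 3423, 3424; \textbf{10}:~4344; \textbf{11}:~4232, 4244; \textbf{14}:~3443; \textbf{15}:~2323, 2443.
\end{itemize}
For each $m$, no factor appears twice in the list.

Suppose that $u$ has a square of period $P$. In Lemma~\ref{lem:runs} we must have $k\ge3$, so a sequence of four runs is repeated $P$ positions later. Hence $L\mid P$, and the word $(u_{r+iL})_{i\ge0}$ contains a square. But $X_r\ne0$ and $Y_r=0$, so this word is $\pm V$, a contradiction.
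\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:ratio}]
(i) If $q'\ge19$, then $\cL_{q'}$ contains every word, by Theorem~\ref{thm:19}. If $p'=1$, the claim is trivial for $q'=1$, and is Harju's theorem \cite{Harju} for $q'\ge3$.

If $w$ witnesses that a pair $(kp',kq')$ is positive, then $\sub{w}{kp'q'}\in\cL_{p'}\cap\cL_{q'}$. For $3\le p'<q'\le18$, Theorem~\ref{thm:DOR}(iii) shows that $(p',q')$ or $(2p',2q')$ is positive. It also shows that $(6,15)$ and $(4,18)$ are positive, which settles $(2,5)$ and $(2,9)$.

Lemma~\ref{lem:TM} settles $(2,7)$, $(2,11)$, $(2,13)$ and $(2,17)$. For the last pair $(2,15)$, we use the morphism
\begin{align*}
g(0)&=010201202101201\;021012102010212,\\
g(1)&=010201202101201\;021201210120212,\\
g(2)&=010201202101201\;021202101210212,
\end{align*}
which is square-free by \cite[Section 5.2]{CHOR}. We have $g(c)_8=2$ and $g(c)_{23}=c+2$. So the letters of $g(V)-2$ at the positions $8+15j$ form the word $0V_00V_10V_2\ldots$. By \eqref{eq:V}, this is $V_1V_3V_5\ldots\in\cL_2$.

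(ii) If $z\in\cL_{p'}\cap\cL_{q'}$, take $z$ and $z+1$. For $(1,2)$, take $V\in\cL_1$ and $-T\in\cL_2$; they differ everywhere because $V_i\in\{0,T_i\}$. For $(2,3)$, let $z_j=\mathcal R(V)_{3j+1}-1$, so that $z\in\cL_3$ by Theorem~\ref{thm:DOR}(i). The definition of $\mathcal R$ gives
\[
z_{2i}=V_i\in\{0,T_i\},\qquad z_{2i+1}=-(V_i+V_{i+1})=-\frac{T_i-T_{i+2}}2\in\{0,-T_i\}.
\]
So $z_j\in\{0,T_j\}$ for all $j$, and $z$ differs everywhere from $-T\in\cL_2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $d=\gcd(p,q)$, $p'=p/d$ and $q'=q/d$.

Suppose first that $d\mid s$ and $(p',q')\in\{(1,2),(2,3)\}$. The two progressions meet. Reading a witness in steps of $d$ from a common position gives a word that is square-free modulo $p'$ and $q'$. This contradicts Harju's result on the modulus $2$, or Theorem~\ref{thm:DOR}(iv). Note that this argument does not use $p\ge77$.

In all other cases we verify the hypothesis of Corollary~\ref{cor:star}. Proposition~\ref{prop:coprime} does so for $d=1$, so let $d\ge2$. The equation $ip-s-jq=\varepsilon$ is solvable only if $d\mid s+\varepsilon$, and its solutions then form a single class $(i_0+kq',\,j_0+kp')_{k\in\Z}$.
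\begin{itemize}
\item If $d\mid s$, only $\varepsilon=0$ occurs in \eqref{eq:star}, and we apply Proposition~\ref{prop:ratio}(i).
\item If $d\ge3$ and $s\equiv\pm1\pmod d$, only one of $\varepsilon=\pm1$ occurs, and we apply Proposition~\ref{prop:ratio}(ii).
\item If $s\not\equiv0,\pm1\pmod d$, then \eqref{eq:star} imposes nothing.
\item If $d=2$ and $s$ is odd, then $\varepsilon=1$ and $\varepsilon=-1$ both occur, and $p',q'\ge39$. After naming the two classes in a suitable order, choose representatives $(i_1,j_1)$ and $(i_2,j_2)$ with $0\le i_2-i_1\le q'/2$. Then $(j_2-j_1)q'=(i_2-i_1)p'\pm1$, so $0\le j_2-j_1<p'$. Take square-free circular morphisms $g$ and $g'$ of lengths $q'$ and $p'$, a square-free word $t$ and a letter $c$. Put $u_{i_1+n}=g(t)_n$ and $v_{j_1+n}=g'(t)_n+c$. For $h\in\{1,2\}$, the difference $u_{i_h+kq'}-v_{j_h+kp'}$ does not depend on $k$. Each class thus excludes one value of $c$, and a third value remains.\qedhere
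\end{itemize}
\end{proof}

\section{Small $p$ and lacunary sequences}\label{sec:lacunary}

To handle many moduli, we express each letter of $w$ in terms of two consecutive letters of the sparsest subsequence treated so far. Constraints on two consecutive letters already appear in the treatment of $p=6$ in \cite{DOR}. The point here is that this form of dependence can be preserved when a new modulus is added.

Let $\Omega$ be the set of two-sided ternary square-free words. A function $\varphi$ from pairs of distinct letters to letters is \emph{circular} if $\varphi(a+1,b+1)=\varphi(a,b)+1$. A map $E\colon\Omega\to\Omega$ is a \emph{$(p,s)$-expansion} if for each $n\in\Z$ there are an integer $k(n)$ and a circular function $\varphi_n$ such that
\[
|n-s-k(n)p|<p\qquad\text{and}\qquad E(v)_n=\varphi_n(v_{k(n)},v_{k(n)+1})\quad\text{for all }v\in\Omega .
\]

For $m\in\{6,13,17,18,19\}$ and for $m\ge23$, there is a map $F_m\colon\Omega\to\Omega$ such that $F_m(v)_{mj}=v_j$, and each $F_m(v)_l$ with $mj\le l\le m(j+1)$ is a circular function of $(v_j,v_{j+1})$. Indeed, take $F_6=\mathcal R$, and otherwise a morphism from Theorem~\ref{thm:currie} with $G_0=0$.

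\begin{lemma}\label{lem:expand}
Let $E$ be a $(p,s)$-expansion, let $p'\ge100p$ and let $s'\in\Z$. There is a map $F\colon\Omega\to\Omega$ such that $E\circ F$ is a $(p',s')$-expansion and $E(F(v))_{s'+jp'}=v_j$ for all $v\in\Omega$ and $j\in\Z$.
\end{lemma}

\begin{proof}
Put $\rho=p'/p$, $n_j=s'+jp'$ and $y_j=k(n_j)$. The factors of $A$ of length $2$ at positions $2$, $3$, $4$ are $21$, $10$, $02$, which are the three translates of one pair. So there is $e_j\in\{2,3,4\}$ with $\varphi_{n_j}(A_{e_j},A_{e_j+1})=0$. Put $z_j=y_j-e_j$. Then $|y_{j+1}-y_j-\rho|<2$, and so $|z_{j+1}-z_j-\rho|<4$.

The real intervals from $13m+20$ to $33m-3$, for $m=6$, $m=13$ and $m\ge23$, cover all reals that are at least $98$. Choose such an $m$ whose interval contains $\rho$. By \eqref{eq:sums}, every $z_{j+1}-z_j$ lies in $\Lambda_m$. Hence there is a guiding sequence $\Gamma$, independent of $v$, such that $u=H_\Gamma(F_m(v))$ can be positioned with its block of index $mj$ starting at $z_j$, for every $j$. We set $F(v)=u$, which is in $\Omega$ by Theorem~\ref{thm:H}.

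The block starting at $z_j$ begins with $A+v_j$. Therefore
\[
E(u)_{n_j}=\varphi_{n_j}(A_{e_j}+v_j,\,A_{e_j+1}+v_j)=v_j .
\]
Now take any $n$, and let $j$ satisfy $z_j\le k(n)<z_{j+1}$. Each of $u_{k(n)}$ and $u_{k(n)+1}$ is a constant plus a letter $F_m(v)_l$ with $mj\le l\le m(j+1)$. So $E(u)_n$ is a circular function of $(v_j,v_{j+1})$. Finally,
\[
n_j-6p<s+(y_j-5)p<n<s+(y_{j+1}-2)p<n_{j+1},
\]
which gives $|n-s'-jp'|<p'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lacunary}]
We first need an expansion $E_0$ all of whose values are square-free along the progression $s_0+p_0\Z$. If $F_{p_0}$ is defined, we shift it by $s_0$ and obtain a $(p_0,s_0)$-expansion. Otherwise $p_0\le22$, and we shift the morphism of Theorem~\ref{thm:DOR}(ii) by $s_0-\alpha$. This gives a $(p,s_0-\alpha)$-expansion with $p\le286$. In both cases, Lemma~\ref{lem:expand} applies with $(p',s')=(p_1,s_1)$.

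By induction, that lemma gives for each $i\ge1$ a $(p_i,s_i)$-expansion $E_i$ whose image is contained in that of $E_{i-1}$, and whose values are square-free along $s_i+p_i\Z$. Any value of $E_i$ is thus square-free, and square-free along the first $i+1$ progressions. This proves the theorem for finite sequences, and the infinite case follows by compactness.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:finite}]
The negative triples were treated in the proof of Theorem~\ref{thm:main}. The other triples are positive if $p\ge77$, by Theorem~\ref{thm:main}, and also if $p\le76$ and $q\ge28600$, by Theorem~\ref{thm:lacunary}.
\end{proof}

\section{Further remarks and open problems}\label{sec:remarks}

\paragraph{The remaining coprime pairs}
By Theorem~\ref{thm:main}, an undecided coprime pair with $3\le p<q$ has $p\le76$. By \cite{DOR}, it also has $q<19p$ if $p\in\{13,17,18,19\}\cup[23,76]$; it has $q<1080$, $1360$, $341$ if $p=3$, $4$, $6$ respectively; and it has $q<260p$ for the thirteen other values of $p$. Exactly $(\lambda-1)\phi(p)$ integers between $p$ and $\lambda p$ are coprime to $p$, where $\phi$ is Euler's function. The sum of $\phi(p)$ is $1674$ over the first group of values and $90$ over the last. So at most
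\[
18\cdot1674+718+678+111+259\cdot90=54949
\]
such pairs are undecided. We do not settle them. They include $(5,8)$, and the conjecture of \cite{DOR} that all coprime pairs with $p,q\ge3$ and $p+q\ge14$ are positive remains open. Our threshold comes from Theorem~\ref{thm:force}, which suggests the following.

\begin{question}
What is the least integer that can replace $77$ in Theorem~\ref{thm:force}?
\end{question}

\paragraph{More than two moduli}
Theorem~\ref{thm:main} treats two moduli of any relative size, and Theorem~\ref{thm:lacunary} treats any number of well-separated moduli. Neither covers three moduli of comparable size.

\begin{question}
For which $k$ is there a constant $C_k$ such that, for any $k$ pairwise coprime integers that are at least $C_k$, some infinite ternary square-free word is square-free modulo each of them?
\end{question}

\paragraph{All starting positions}
Theorem~\ref{thm:lacunary} concerns one progression for each modulus. Grytczuk, Kozik and Witkowski \cite{GKW} conjectured that, for every lacunary set of differences, finitely many letters suffice to make \emph{all} progressions with these differences square-free. Our argument does not address this conjecture.

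\end{document}
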